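\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{Not}[teo]{Notations}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\IN}[1]{\mathbb I_{#1}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FP}{FFP}
\DeclareMathOperator{\Hom}{Hom}
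\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gen}{span}
\DeclareMathOperator{\re}{Re}

\title{\bf Sharp second order estimates\\ for the fusion frame potential%
\footnote{Keywords: Fusion frames, frame potential, local minimizers,
saddle points, Horn inequalities.}
\footnote{Mathematics subject classification (2020): 42C15, 15A42, 90C26.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the frame potential on fusion frames for $\R^n$ or $\C^n$ with
arbitrary prescribed dimensions and weights. Let $\Delta$ be the excess of the
potential over its minimum, and let $g$ and $\eps$ measure its gradient and the
negative part of its Hessian. We prove that
$\Delta^{1/2}\le C_1\,\eps+C_2\,g^{2/3}$ at every point, with constants which
depend only on $n$, whether or not tight fusion frames exist. The least possible
$C_1$ is exactly $\sqrt{(n^3-n)/12}$. The least possible $C_2$ depends on the
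field: it has order $n^{1/2}$ over $\C$ and order $n^{7/6}$ over $\R$. Over $\C$
we also obtain a linear estimate which is free of the dimension. We then let the
weights vary in any convex set. In particular, local minimizers are global in
both settings, which proves the two parts of a conjecture of Massey, Ruiz and
Stojanoff.
\end{abstract}

\tableofcontents

\section{Introduction}

A fusion frame for $\F^n$, where $\F=\R$ or $\C$, consists of subspaces
$W_1,\dots,W_m$ and positive weights $w_1,\dots,w_m$ such that
$S=\sum_i w_i^2P_{W_i}$ is invertible. The notion is due to Casazza and Kutyniok
\cite{CK}. Reconstruction is simplest for tight fusion frames, for which $S$ is
scalar, but many choices of dimensions and weights admit none. Their natural
substitutes are the minimizers of the fusion frame potential $\FP=\tr S^2$,
considered in \cite{CF,MRS} after the work of Benedetto and Fickus \cite{BF} on
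vector frames.

Massey, Ruiz and Stojanoff \cite[Theorems 4.2.5 and 4.3.2]{MRS} showed that local
minimizers split into tight pieces, that global minimizers share one spectrum,
and that a minimizer among all sequences with a nearby \emph{frame operator} is
global. They conjectured \cite[Conjecture 4.3.3]{MRS} that it is enough to
compare with sequences of nearby \emph{subspaces}, both for fixed weights and for
weights subject only to $\tr S=1$. For vector frames this goes back to
\cite{BF,CFKLT}; see also \cite{MNSV}. Some choices of parameters are covered by
\cite{CF}, and Heineken, Llarena and Morillas \cite{HLM} treated the local
minimizers for which each subspace lies in an eigenspace of $S$. The closest
result is that of Needham and Shonkwiler \cite{NS}, who proved the conjecture for
equal weights, over both fields, provided that a tight fusion frame exists. We
point out that the potential is the squared norm of a moment map, so the
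qualitative statement for fixed weights over $\C$ can also be extracted from
Kirwan's stratification \cite{Ki}, whose real counterpart is constructed in
\cite{HSS}.

These results do not say how far from optimal a fusion frame can be if it
satisfies the conditions for a local minimum only approximately, which is all
that a numerical method provides. For unit norm vector frames, Casazza, Fickus
and Mixon \cite{CFM} control the distance from tightness by the gradient, as long
as the frame is far from splitting orthogonally. Because of saddle points, an
estimate valid everywhere must also involve the Hessian.

In this paper we find such an estimate and determine its dependence on the
dimension. Fix the dimensions and the weights, and put $\Delta=\FP-\min\FP$. Let
$g$ be the norm of the gradient of $\frac14\FP$, and let $\eps\ge0$ be the least
number such that its Hessian is bounded below by $-\eps$. With
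$\kappa_n=\sqrt{(n^3-n)/12}$, we prove that
\begin{align*}
\Delta^{1/2}&\le \kappa_n\,\eps+4\,n^{7/6}g^{2/3}
   &&\text{for }\F=\R\text{ or }\C,\\
\Delta^{1/2}&\le 2\kappa_n\,\eps+\tfrac32\, n^{1/2}g^{2/3}
   &&\text{for }\F=\C,\\
\Delta&\le 2\eps+2g &&\text{for }\F=\C\text{ and }\tr S=1 .
\end{align*}
Nothing is assumed about the number of subspaces, their dimensions or their
weights. The coefficient $\kappa_n$ in the first line is optimal for every $n$.
The factors $n^{7/6}$ over $\R$ and $n^{1/2}$ over $\C$ are optimal up to
absolute constants. The case $g=\eps=0$ already goes beyond the conjecture for
fixed weights: every critical point which is not a global minimizer has a
direction of negative curvature. We obtain estimates of the same kind for
variable weights, and these give the rest of the conjecture.

The main tool is an alternative which holds at each gap of the spectrum of $S$.
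Either certain spaces of tangent vectors satisfy a linear relation, which
produces negative curvature as in \cite{BF}, or they are independent, which
yields a Horn--Klyachko inequality that is almost an equality at the given point.
Over $\C$ there is a second mechanism. We align the fusion frame with a
minimizer, as is customary in low rank optimization \cite{GJZ}, and multiply the
displacement by $\sqrt{-1}$. The resulting direction does not change $S$ to first
order. The power $g^{2/3}$ corresponds to the \L ojasiewicz exponent $3/4$
studied by Neeman \cite{Ne} and Fisher \cite{Fi} for moment maps of linear
actions.

Section 2 fixes the notation and collects the facts that we need from Schubert
calculus. Section 3 contains the three estimates above. Section 4 deals with
variable weights. In Section 5 we construct the examples which prove optimality.

\section{Preliminaries and notations}

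Throughout, $n\ge2$, $\F\in\{\R,\C\}$ and $\IN m=\{1,\dots,m\}$. We write
$\|\cdot\|$ for the euclidean norm of vectors and the Frobenius norm of matrices,
and $x^+=\max\{x,0\}$. The eigenvalues of a selfadjoint matrix $A$, in
non-increasing order, form the vector $\la(A)$. The orthogonal projection onto
$W$ is $P_W$, we put $P^\perp=I-P$, and $R(A)$ is the range of $A$. Given
subspaces $V$ and $W$, we denote by $\Hom(V,W)$ the space of $n\times n$ matrices
$X$ such that $X=P_WXP_V$.

\subsection{The potential and its derivatives}

Let $\bd\in\IN n^{\,m}$ and $w\in\R_{>0}^m$. We denote by $\cB(\bd,w)$ the set of
sequences $\cW_w=(w_i,W_i)_{i\in\IN m}$ of weighted subspaces of $\F^n$ with
$\dim W_i=d_i$. It is a product of Grassmann manifolds, and its topology is the
one given by the distance $d_P$ of \cite{MRS}. The frame operator and the
potential are
\[
S_{\cW_w}=\sum_{i\in\IN m}w_i^2P_{W_i},\qquad \FP(\cW_w)=\tr S_{\cW_w}^{\,2}.
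\]
We do not require $S_{\cW_w}$ to be invertible.

\begin{Not}\label{not}
Given $\cW_w\in\cB(\bd,w)$, we use the following symbols.
\begin{enumerate}
\item $a_i=w_i^2$, $P_i=P_{W_i}$, $S=S_{\cW_w}$ and $G_i=P_i^\perp SP_i$.
\item $\la=\la(S)$, and $\gamma_r=\la_r-\la_{r+1}$ for $r\in\IN{n-1}$.
\item $E_r$ is the projection onto the span of the first $r$ vectors of a fixed
orthonormal basis of eigenvectors of $S$, ordered as $\la$.
\item A tangent vector is a family $Z=(Z_i)_{i\in\IN m}$ with
$Z_i\in\Hom(W_i,W_i^\perp)$. We put
\[
\|Z\|_w^2=\sum_ia_i\|Z_i\|^2,\qquad \dot S(Z)=\sum_ia_i(Z_i+Z_i^*).
\]
\end{enumerate}
\end{Not}

The norm $\|\cdot\|_w$ comes from the euclidean distance between the vector
frames obtained by multiplying orthonormal bases of the $W_i$ by $w_i$. The
geodesic with velocity $Z$ is $P_i(t)=e^{tX_i}P_ie^{-tX_i}$, where
$X_i=Z_i-Z_i^*$. It satisfies $P_i'(0)=Z_i+Z_i^*$ and
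$P_i''(0)=2(Z_iZ_i^*-Z_i^*Z_i)$. Hence the first derivative of $\frac14\FP$ along
it is $\sum_ia_i\re\tr G_i^*Z_i$, and the second derivative is
\begin{equation}\label{hess}
H(Z)=\tfrac12\|\dot S(Z)\|^2+\sum_ia_i\tr S(Z_iZ_i^*-Z_i^*Z_i).
\end{equation}

\begin{fed}
The \emph{excess}, the \emph{gradient norm} and the \emph{negative curvature} at
$\cW_w$ are
\begin{gather*}
\Delta=\FP(\cW_w)-\min_{\cB(\bd,w)}\FP,\qquad
g=\Big(\sum_ia_i\|G_i\|^2\Big)^{1/2},\\
\eps=\min\{c\ge0:\ H(Z)\ge-c\,\|Z\|_w^2\ \text{ for every tangent vector }Z\}.
\end{gather*}
\end{fed}

At a local minimizer, $g=\eps=0$. If $w$ is replaced by $tw$, then
$\Delta^{1/2}$, $\eps$ and $g^{2/3}$ are all multiplied by $t^2$.

\subsection{Comparison of two spectra}

Let $\rho=(\frac{n+1}2-j)_{j\in\IN n}$, so that
$\|\rho\|=\kappa_n=\sqrt{(n^3-n)/12}$. Note that
\begin{equation}\label{kappa}
n^{3/2}/4\le\kappa_n\le n^{3/2}/\sqrt{12}.
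\end{equation}

\begin{lem}\label{abel}
Let $\cV_v$ be a second sequence of weighted subspaces with
$\tr S_{\cV_v}=\tr S$. Put $\la'=\la(S_{\cV_v})$, $\delta=\|\la-\la'\|$ and
$D_r=\sum_{j\le r}(\la_j-\la_j')$. Then
\begin{equation}\label{eqabel}
\FP(\cW_w)-\FP(\cV_v)=2\sum_{r=1}^{n-1}\gamma_rD_r-\delta^2 .
\end{equation}
Moreover, $|D_r|\le\frac12\sqrt n\,\delta$ and $\sum_r|D_r|\le\kappa_n\delta$.
\end{lem}

\begin{proof}
The left side of \eqref{eqabel} equals $2\ip{\la}{\la-\la'}-\delta^2$, and
summation by parts gives the identity. Let $\omega_r\in\R^n$ have its first $r$
entries equal to $1-\frac rn$ and the others equal to $-\frac rn$. Then
$D_r=\ip{\omega_r}{\la-\la'}$, $\sum_r\omega_r=\rho$, and
$\ip{\omega_r}{\omega_s}=r(n-s)/n\ge0$ for $r\le s$. Hence
$\|\omega_r\|^2\le n/4$, and $\|\sum_r\pm\,\omega_r\|\le\kappa_n$ for every choice
of signs.
\end{proof}

\subsection{Incidence conditions}

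Here real subspaces are identified with their complexifications. Let $\bd$ be a
list of $m$ dimensions, $r\in\IN{n-1}$ and $\bk\in\mathbb Z^m$. We denote by
$\cI(\bd,r,\bk)$ the set of families $(V_i)$ of subspaces of $\C^n$, with
$\dim V_i=d_i$, for which there is a subspace $L\subseteq\C^n$ such that
\[
\dim L=r\quad\text{and}\quad\dim(L\cap V_i)\ge k_i\quad\text{for every }i\in\IN m.
\]
This set is the projection of a closed subvariety along a projective factor, so
it is Zariski closed. A product of complex Grassmannians is irreducible.
Therefore \emph{$\cI(\bd,r,\bk)$ is either nowhere dense or the whole product}.
By Ky Fan's principle, if $(V_i)\in\cI(\bd,r,\bk)$ and $v\in\R_{\ge0}^m$, then
\begin{equation}\label{kyfan}
\sum_{j\le r}\la_j(S_{\cV_v})\ge\tr P_LS_{\cV_v}\ge\sum_iv_i^2k_i .
\end{equation}
This is the usual way of deriving the Horn--Klyachko inequalities \cite{Fu}. The
next lemma is a form of the known transversality criterion for intersections of
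Schubert varieties; compare \cite{Be,Sc}. We include its short proof.

\begin{lem}\label{trans}
Let $M\subseteq\F^n$ have dimension $r$, and let $A_i\subseteq M$ and
$B_i\subseteq M^\perp$ be subspaces such that the sum $\sum_i\Hom(A_i,B_i)$ is
direct. Then every family of subspaces with dimensions $\bd$ belongs to
$\cI(\bd,r,\bk)$, where
\[
k_i=\min\{\dim A_i\,,\ d_i+\dim B_i-(n-r)\}.
\]
\end{lem}

\begin{proof}
The sum remains direct after complexification, so we assume that $\F=\C$. Put
$N_i=A_i\oplus(M^\perp\ominus B_i)$, $\bd'=(\dim N_i)_i$ and $\bk'=(\dim A_i)_i$.
Consider the smooth map
\[
(\xi,X_1,\dots,X_m)\longmapsto\big((I+\xi)(I+X_i)N_i\big)_{i\in\IN m},
\]
defined for $\xi\in\Hom(M,M^\perp)$ and for those $X_i\in\Hom(N_i,N_i^\perp)$
with $P_{B_i}X_iP_{A_i}=0$. Since $(I+X_i)A_i\subseteq M$, the subspace
$L=(I+\xi)M$ shows that its values lie in $\cI(\bd',r,\bk')$. Its differential at
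the origin is
\[
(\xi,X_1,\dots,X_m)\longmapsto(X_i+P_{N_i}^\perp\,\xi P_{N_i})_i
\in\bigoplus_i\Hom(N_i,N_i^\perp).
\]
This is onto as soon as $\xi\mapsto(P_{B_i}\xi P_{A_i})_i$ maps onto
$\bigoplus_i\Hom(A_i,B_i)$. The adjoint of the latter map is summation, which is
injective by hypothesis. Thus $\cI(\bd',r,\bk')$ has an interior point, and so it
is the whole product.

Given $(V_i)$, choose subspaces $N_i'$ of dimension $d_i'$ which are contained in
$V_i$ or contain $V_i$. There is an $r$-dimensional $L$ with
$\dim(L\cap N_i')\ge\dim A_i$ for all $i$. Then
$\dim(L\cap V_i)\ge\dim A_i-(d_i'-d_i)^+=k_i$.
\end{proof}

\section{Minimization for fixed weights}

In this section we fix $\cW_w\in\cB(\bd,w)$ and use Notations \ref{not}.

\subsection{An alternative at each spectral gap}

\begin{lem}\label{gap}
Put $h_r=\frac14(\gamma_r-\eps)^+$. There are numbers $\eta_{ir}\ge0$ such that
\begin{equation}\label{budget}
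\sum_{r=1}^{n-1}h_r^2\,\eta_{ir}\le2\|G_i\|^2\quad\text{for every }i\in\IN m,
\end{equation}
and such that each $r\in\IN{n-1}$ has at least one of the following properties:
\begin{enumerate}
\item[\rm(I)] $h_r\le\sum_ia_i\eta_{ir}$.
\item[\rm(II)] Every sequence $\cV_v$ with dimensions $\bd$ and weights
$v\in\R_{\ge0}^m$ satisfies
\[
\sum_{j\le r}\la_j(S_{\cV_v})\ge\sum_iv_i^2\,(\tr E_rP_i-\eta_{ir}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $(e_j)$ be the fixed basis of eigenvectors of $S$. For each $i$, take an
orthonormal basis $\mathcal E_i$ of $\F^n$ formed by eigenvectors of
$S_i=P_iSP_i+P_i^\perp SP_i^\perp$, each lying in $W_i$ or in $W_i^\perp$. Let
$\theta(f)$ be the eigenvalue of $f\in\mathcal E_i$. Then
\begin{equation}\label{resid}
\sum_{f\in\mathcal E_i}\sum_{j\in\IN n}(\la_j-\theta(f))^2\,|\ip f{e_j}|^2
=\|S-S_i\|^2=2\|G_i\|^2 .
\end{equation}

If $h_r=0$ we put $\eta_{ir}=0$, and (I) holds. Suppose that $h_r>0$. We say that
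$f\in\mathcal E_i$ is \emph{high} at $r$ if
\[
f\in W_i\ \text{ and }\ \theta(f)\ge\la_r-h_r,\qquad\text{or}\qquad
f\in W_i^\perp\ \text{ and }\ \theta(f)>\la_{r+1}+h_r,
\]
and that it is \emph{low} otherwise. Since $2h_r<\gamma_r$, every high vector has
$\theta(f)\ge\la_{r+1}+h_r$, and every low vector has $\theta(f)\le\la_r-h_r$.
Define
\[
\eta_{ir}=\sum_{f\in\mathcal E_i\ \rm high}\|E_r^\perp f\|^2
+\sum_{f\in\mathcal E_i\ \rm low}\|E_rf\|^2 .
\]
If the term $|\ip f{e_j}|^2$ occurs in $\eta_{ir}$, then a subinterval of
$[\la_{r+1},\la_r]$ of length $h_r$ lies between $\la_j$ and $\theta(f)$. For
different $r$ these intervals do not overlap. Hence the sum of $h_r^2$ over such
$r$ is at most $(\la_j-\theta(f))^2$, and \eqref{budget} follows from
\eqref{resid}.

Now fix $r$ with $h=h_r>0$, and write $E=E_r$. Let $U_i$ be the span of the high
vectors in $W_i$, and $U_i'$ the span of the low vectors in $W_i^\perp$. The
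quadratic forms of $S$ and $S_i$ agree on $W_i$ and on $W_i^\perp$, so that
\begin{equation}\label{ritz}
\ip{Sx}x\ge(\la_r-h)\|x\|^2\ \text{ on }U_i,\qquad
\ip{Sx}x\le(\la_{r+1}+h)\|x\|^2\ \text{ on }U_i'.
\end{equation}
Consider the linear map $Z\mapsto E^\perp\big(\sum_ia_iZ_i\big)E$ on the space of
tangent vectors with $Z_i\in\Hom(U_i,U_i')$ for all $i$.

Suppose first that it is not injective. Take $Z$ in its kernel with $\|Z\|_w=1$,
and put $T=\sum_ia_iZ_i$. As $E^\perp TE=0$, the Cauchy--Schwarz inequality gives
\[
\|T\|^2\le\|ET\|^2+\|TE^\perp\|^2
\le\sum_ia_i\big(\|EP_{U_i'}\|^2+\|P_{U_i}E^\perp\|^2\big)\le\sum_ia_i\eta_{ir}.
\]
Since $\dot S(Z)=T+T^*$, we deduce from \eqref{hess} and \eqref{ritz} that
\[
-\eps\le H(Z)\le2\sum_ia_i\eta_{ir}-(\gamma_r-2h).
\]
As $\gamma_r-\eps=4h$, this is property (I).

Suppose now that the map is injective. Put $A_i=EU_i$ and $B_i=E^\perp U_i'$. By
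\eqref{ritz}, $E$ is injective on $U_i$ and $E^\perp$ is injective on $U_i'$.
Thus $Z_i\mapsto E^\perp Z_iE$, which sends $yx^*$ to $(E^\perp y)(Ex)^*$, is an
isomorphism of $\Hom(U_i,U_i')$ onto $\Hom(A_i,B_i)$. It follows that the sum
$\sum_i\Hom(A_i,B_i)$ is direct. Moreover,
\begin{align*}
\dim A_i&=\dim U_i\ge\tr EP_{U_i}\ge\tr EP_i-\eta_{ir},\\
\dim B_i&=\dim U_i'\ge\tr E^\perp P_{U_i'}\ge\tr E^\perp P_i^\perp-\eta_{ir}
=(n-r)-d_i+\tr EP_i-\eta_{ir}.
\end{align*}
So Lemma \ref{trans} applies to $M=R(E)$, with $k_i\ge\tr EP_i-\eta_{ir}$.
Property (II) now follows from \eqref{kyfan}.
\end{proof}

\subsection{The estimate over both fields}

\begin{teo}\label{main}
Let $\F=\R$ or $\C$, and let $\bd$ and $w$ be arbitrary. Every
$\cW_w\in\cB(\bd,w)$ satisfies
\[
\Delta^{1/2}\le\sqrt{\frac{n^3-n}{12}}\ \eps+4\,n^{7/6}g^{2/3}.
\]
\end{teo}

\begin{proof}
Apply Lemma \ref{abel} to a global minimizer $\cV_w$. With the notation of Lemma
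\ref{gap}, put $\eta_r=\sum_ia_i\eta_{ir}$, so that
$\sum_rh_r^2\eta_r\le2g^2$. Let $J$ be the set of indices with property (I), and
let $y=n^{7/6}g^{2/3}$. We write $\gamma_r=\min\{\gamma_r,\eps\}+4h_r$ and split
$\sum_r\gamma_rD_r$ into three parts. First,
\[
\sum_r\min\{\gamma_r,\eps\}\,D_r\le\eps\,\kappa_n\delta .
\]
Next, $\sum_{r\in J}h_r^3\le\sum_rh_r^2\eta_r\le2g^2$. By H\"older's inequality,
\[
\sum_{r\in J}4h_rD_r\le2\sqrt n\,\delta\sum_{r\in J}h_r
\le2\sqrt n\,\delta\,n^{2/3}(2g^2)^{1/3}=2^{4/3}y\,\delta .
\]
Finally, let $r\notin J$. Since $\sum_ia_i\tr E_rP_i=\sum_{j\le r}\la_j$, property
(II) gives $D_r\le\eta_r$. For every $s>0$ we have $4h_r\le s+4h_r^2/s$, and
therefore
\[
\sum_{r\notin J}4h_rD_r\le s\sum_rD_r^++\frac4s\sum_rh_r^2\eta_r
\le s\,\kappa_n\delta+\frac{8g^2}s .
\]
We insert these bounds in \eqref{eqabel} and use that
$2c\delta-\delta^2\le c^2$. This yields
\[
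\Delta\le\big(\kappa_n\eps+\kappa_ns+2^{4/3}y\big)^2+\frac{16g^2}s .
\]
If $g=0$, let $s\to0$. Otherwise take $s=n^{-1/3}g^{2/3}$. Then
$\kappa_ns\le y/\sqrt{12}$ and $16g^2/s=16y^2/n^2\le4y^2$. Since
$2^{4/3}+12^{-1/2}<3$, we conclude that
\[
\Delta\le(\kappa_n\eps+3y)^2+4y^2\le(\kappa_n\eps+4y)^2.\qedhere
\]
\end{proof}

\begin{cor}\label{conj1}
For $\cW_w\in\cB(\bd,w)$, the following conditions are equivalent:
\begin{enumerate}
\item $\cW_w$ is a global minimizer of the potential.
\item $\cW_w$ is a local minimizer of the potential.
\item $\cW_w$ is a critical point with positive semidefinite Hessian.
\end{enumerate}
At any other critical point there is a tangent vector $Z$ with $\|Z\|_w=1$ and
$H(Z)\le-\Delta^{1/2}/\kappa_n<0$. \qed
\end{cor}

\subsection{The complex case}

In this subsection $\F=\C$. The first lemma allows a second sequence of weights,
which will be needed in Section 4.

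\begin{lem}\label{align}
Let $\cV_v$ have dimensions $\bd$ and weights $v\in\R_{\ge0}^m$. There are a
unitary $U$ and numbers $0\le y_i\le\sqrt{d_i}$ such that the projections
$Q_i=UP_{V_i}U^*$ satisfy
\begin{equation}\label{eqalign}
\sum_iv_i^2\tr S(P_i-Q_i)\le
\sum_iv_i^2\Big(\|G_i\|\min\{2y_i,\sqrt{d_i}\}+\eps\,y_i^2\Big).
\end{equation}
If $v=w$, we may also require that
$\sum_ia_iy_i^2\le\sum_ia_i\|P_i-P_{V_i}\|^2$.
\end{lem}

\begin{proof}
Fix isometries $T_i:\C^{d_i}\to\C^n$ with range $W_i$. Choose a unitary $U$ and
isometries $T_i'$ with range $UV_i$ which minimize
$\sum_iw_iv_i\|T_i-T_i'\|^2$. Equivalently, they maximize
$\sum_iw_iv_i\re\tr T_i'T_i^*$. We may multiply all the $T_i'$ on the left by one
unitary, so the matrix $\sum_iw_iv_iT_i'T_i^*$ is selfadjoint. We may also
multiply each $T_i'$ on the right by a unitary, so each $T_i^*T_i'$ is
selfadjoint. (If $v_i=0$, we arrange this by polar decomposition.)

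Write $T_i'T_i^*=C_i+Y_i$, where $C_i=T_i(T_i^*T_i')T_i^*$ is selfadjoint and
$Y_i=P_i^\perp T_i'T_i^*$. Then $\sum_iw_iv_iY_i$ is selfadjoint. Hence the
tangent vector $Z_i=\sqrt{-1}\,(v_i/w_i)\,Y_i$ satisfies $\dot S(Z)=0$, and
\eqref{hess} gives
\begin{equation}\label{rot}
\sum_iv_i^2\tr S(Y_iY_i^*-Y_i^*Y_i)=H(Z)\ge-\eps\sum_iv_i^2\|Y_i\|^2 .
\end{equation}
On the other hand, $Q_i=(C_i+Y_i)(C_i+Y_i)^*$ and $P_i=C_i^2+Y_i^*Y_i$. Therefore
\[
\tr S(Q_i-P_i)=2\re\tr G_i^*Y_iC_i+\tr S(Y_iY_i^*-Y_i^*Y_i).
\]
Put $y_i=\|Y_i\|\le\sqrt{d_i}$. We have $\|Y_iC_i\|\le y_i$ and
$\|Y_iC_i\|^2=\tr(C_i^2-C_i^4)\le d_i/4$. Together with \eqref{rot}, this proves
\eqref{eqalign}.

Let $v=w$, and let $\vartheta_{ik}\in[0,\pi/2]$ be the principal angles between
$W_i$ and $V_i$. Observe that $y_i=\|P_i^\perp(T_i'-T_i)\|\le\|T_i-T_i'\|$. We
compare the minimum with the choice $U=I$ and the isometries which match principal
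vectors, and obtain
\[
\sum_ia_iy_i^2\le\sum_{i,k}a_i(2-2\cos\vartheta_{ik})
\le\sum_{i,k}2a_i\sin^2\vartheta_{ik}=\sum_ia_i\|P_i-P_{V_i}\|^2.\qedhere
\]
\end{proof}

To exploit this lemma we need a global minimizer close to $\cW_w$. We adapt the
rescaling argument of Hamilton and Moitra \cite{HM} for the Paulsen problem,
which was extended to matrix frames in \cite{CI}. As there may be no tight fusion
frame to aim at, the rescaling will come from a penalized version of the
Kempf--Ness function \cite{KN}.

\begin{lem}\label{tilt}
Let $X=\sum_jx_je_je_j^*$, where $(e_j)$ is an orthonormal basis and
$x_1\ge\dots\ge x_n$, and let $\Lambda=\sum_j\rho_je_je_j^*$. If $P$ and $Q$ are
the projections onto $W$ and $e^{-X}W$, then $\|P-Q\|^2\le2\tr\Lambda(P-Q)$.
\end{lem}

\begin{proof}
Let $f$ run over an orthonormal basis of $W$ which diagonalizes the compression of
$e^{-2X}$ to $W$. The vectors $f'=e^{-X}f/\|e^{-X}f\|$ then form an orthonormal
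basis of $e^{-X}W$. Fix $f$, and put $\alpha_j=|\ip f{e_j}|$ and
$\beta_j=|\ip{f'}{e_j}|$. We have $\ip f{f'}=\sum_j\alpha_j\beta_j$, and
$\alpha_j\beta_k\ge\alpha_k\beta_j$ for $j<k$. By Lagrange's identity,
\begin{align*}
1-\ip f{f'}^2=\sum_{j<k}(\alpha_j\beta_k-\alpha_k\beta_j)^2
&\le\sum_{j<k}(k-j)(\alpha_j^2\beta_k^2-\alpha_k^2\beta_j^2)\\
&=\ip{\Lambda f}f-\ip{\Lambda f'}{f'}.
\end{align*}
Now sum over $f$, and use that
$\frac12\|P-Q\|^2=\dim W-\tr PQ\le\sum_f(1-\ip f{f'}^2)$.
\end{proof}

\begin{pro}\label{near}
There is a global minimizer $\cV_w\in\cB(\bd,w)$ such that
\begin{equation}\label{eqnear}
\sum_ia_i\|P_i-P_{V_i}\|^2\le2\,\ip\rho{\la-\la(S_{\cV_w})}.
\end{equation}
\end{pro}

\begin{proof}
The set of global minimizers is compact, so it suffices to treat a dense set of
sequences $\cW_w$. There are finitely many distinct sets $\cI(\bd,r,\bk)$. Hence
we may assume that $(W_i)$ lies in none of those which are nowhere dense.

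Let $T_i$ be isometries with range $W_i$. For $\tau>0$ and invertible $A$, put
\[
\Phi_\tau(A)=\sum_ia_i\log\det(T_i^*A^*AT_i)+\frac1{4\tau}\|\log A^*A\|^2 .
\]
This depends only on $A^*A$, and the first term is at least
$-(\tr S)\|\log A^*A\|$. So $\Phi_\tau$ attains its minimum at some $A=e^{-X}$
with $X=X^*$. Let $Q_{i,\tau}$ be the projection onto $e^{-X}W_i$, and let
$S_\tau=\sum_ia_iQ_{i,\tau}$. For every selfadjoint $Y$,
\[
0=\frac d{dt}\Big|_{t=0}\Phi_\tau(e^{tY}A)=2\tr YS_\tau-\frac2\tau\tr YX .
\]
Thus $X=\tau S_\tau$. The matrix $\Lambda$ of Lemma \ref{tilt} therefore satisfies
$\tr\Lambda S_\tau=\ip\rho{\la(S_\tau)}$, while $\tr\Lambda S\le\ip\rho\la$. It
follows that
\[
\sum_ia_i\|P_i-Q_{i,\tau}\|^2\le2\,\ip\rho{\la-\la(S_\tau)}.
\]
Let $\tau\to\infty$ along a sequence for which each $Q_{i,\tau}$ converges, say to
$P_{V_i}$. Then \eqref{eqnear} holds, and it remains to show that $\cV_w$ is a
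global minimizer.

Put $\la'=\la(S_{\cV_w})$, and take $r$ with $\la'_r>\la'_{r+1}$. For large
$\tau$, the spectral projection $E_\tau$ of $S_\tau$ for its $r$ largest
eigenvalues is well defined, and it converges to the corresponding projection $E$
of $S_{\cV_w}$. Let $k_i=\rk EP_{V_i}\ge\tr EP_{V_i}$, and choose
$K\subseteq V_i$ of dimension $k_i$ on which $E$ is injective. For large $\tau$
the space $Q_{i,\tau}K$ has dimension $k_i$, and its vectors satisfy
$\|E_\tau^\perp x\|\le c\,\|E_\tau x\|$ with $c$ independent of $\tau$. Hence
$e^{\tau S_\tau}Q_{i,\tau}K$ is a $k_i$-dimensional subspace of $W_i$ on which
\[
\|E_\tau^\perp x\|\le
c\,e^{-\tau(\la_r(S_\tau)-\la_{r+1}(S_\tau))}\,\|E_\tau x\| .
\]
Any limit point of these subspaces is contained in $W_i\cap R(E)$. So
$(W_i)\in\cI(\bd,r,\bk)$, and by our assumption this set is the whole product.
By \eqref{kyfan}, the frame operator $S''$ of any element of $\cB(\bd,w)$
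satisfies
\[
\sum_{j\le r}\la_j(S'')\ge\sum_ia_ik_i\ge\tr ES_{\cV_w}=\sum_{j\le r}\la_j' .
\]
This holds at every nonzero gap of $\la'$. Formula \eqref{eqabel}, with $\cV_w$
in the role of $\cW_w$, now gives $\FP(\cV_w)\le\tr (S'')^2$.
\end{proof}

\begin{teo}\label{complex}
Let $\F=\C$, and let $\bd$ and $w$ be arbitrary. Every $\cW_w\in\cB(\bd,w)$
satisfies
\[
\Delta^{1/2}\le2\kappa_n\,\eps+\tfrac32\,n^{1/2}g^{2/3}.
\]
If $\tr S=1$, then also $\Delta\le2\eps+2g$.
\end{teo}

\begin{proof}
Take $\cV_w$ from Proposition \ref{near} and apply Lemma \ref{align}. Put
$S'=\sum_ia_iQ_i$ and $\delta=\|\la-\la(S')\|$. Then
$\sum_ia_iy_i^2\le2\kappa_n\delta$. By the Hoffman--Wielandt inequality,
\[
\Delta=2\tr S(S-S')-\|S-S'\|^2\le2\sum_ia_i\tr S(P_i-Q_i)-\delta^2 .
\]
If $\tr S=\sum_ia_id_i=1$, the right side of \eqref{eqalign} is at most $g+\eps$,
which proves the last assertion. In general, \eqref{eqalign} shows that for every
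$s>0$
\begin{align*}
\Delta\le4g\sqrt{2\kappa_n\delta}+4\eps\kappa_n\delta-\delta^2
&\le2(2\kappa_n\eps+s)\delta-\delta^2+\frac{4\kappa_ng^2}s\\
&\le(2\kappa_n\eps+s)^2+\frac{4\kappa_ng^2}s .
\end{align*}
If $g=0$, let $s\to0$. Otherwise take $s^3=2\kappa_ng^2$. The last term becomes
$2s^2$, so that $\Delta^{1/2}\le2\kappa_n\eps+\sqrt3\,s$. By \eqref{kappa},
$\sqrt3\,s\le3^{1/3}n^{1/2}g^{2/3}$, and $3^{1/3}<\frac32$.
\end{proof}

\section{Minimization for variable weights}

Fix $\bd$ and a nonempty convex subset $\Omega$ of the simplex
$\{b\in\R_{\ge0}^m:\sum_ib_id_i=1\}$. Let $\cB_\Omega(\bd)$ be the set of
sequences $\cV_v$ with dimensions $\bd$ and $(v_i^2)_i\in\Omega$. We endow it with
the pseudo-distance $\max_i\|w_i^2P_{W_i}-v_i^2P_{V_i}\|$, which disregards the
subspaces of weight zero.

\subsection{A bound for the excess}

Let $\cW_w\in\cB_\Omega(\bd)$. If $w_i=0$, we agree to take as $W_i$ the span of
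the last $d_i$ vectors of the fixed basis of eigenvectors of $S$, so that $G_i=0$.
The number $\eps$ is computed with the weights held fixed, using the subspaces of
positive weight. We also put
\[
\bar g=\max_{i\in\IN m}\frac{\|G_i\|}{\sqrt{d_i}},\qquad
\sigma=\sup_{b\in\Omega}\ \sum_i(a_i-b_i)\tr SP_i\ \ge0 .
\]

\begin{rem}\label{zero}
With this convention, Lemma \ref{gap} remains true. Indeed, if $w_i=0$ then the
quadratic form of $S$ is no larger on unit vectors of $W_i$ than on those of
$W_i^\perp$. By \eqref{ritz}, $U_i=0$ or $U_i'=0$. The proof uses the positivity
of $a_i$ only when $\Hom(U_i,U_i')\ne0$.

Inequality \eqref{eqalign} also remains true. We apply Lemma \ref{align} to the
indices with $w_i>0$. For the other indices we put $y_i=0$ and note that
$\tr S(P_i-Q_i)\le0$.
\end{rem}

\begin{teo}\label{free}
Let $\cW_w,\cV_v\in\cB_\Omega(\bd)$, let $\delta=\|\la-\la(S_{\cV_v})\|$, and
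compute $\sigma$, $\eps$ and $\bar g$ at $\cW_w$. Then
\[
\FP(\cW_w)-\FP(\cV_v)+\delta^2\le
\begin{cases}
2\sigma+n\,\eps+13\,(n\bar g)^{2/3}&\text{for }\F=\R\text{ or }\C,\\[2pt]
2\sigma+2\eps+2\bar g&\text{for }\F=\C .
\end{cases}
\]
\end{teo}

\begin{proof}
Put $b_i=v_i^2$. By Lemma \ref{abel}, the left side equals $2\sum_r\gamma_rD_r$.
Write
\[
D_r=\sum_i(a_i-b_i)\tr E_rP_i+\tilde D_r,\qquad
\tilde D_r=\sum_ib_i\tr E_rP_i-\sum_{j\le r}\la_j(S_{\cV_v})\le1-\frac rn .
\]
Since $\sum_r\gamma_rE_r=S-\la_nI$ and $\sum_i(a_i-b_i)d_i=0$, we get
\[
\sum_r\gamma_rD_r\le\sigma+\sum_r(\eps+4h_r)\tilde D_r^+
\le\sigma+\frac{n\eps}2+4\sum_rh_r\tilde D_r^+ .
\]
Both $h_r$ and $\tilde D_r^+$ lie in $[0,1]$, and by Lemma \ref{gap} one of them
is at most $\sum_i(a_i+b_i)\eta_{ir}$. Therefore
\[
\sum_r(h_r\tilde D_r^+)^3\le\sum_rh_r^2\sum_i(a_i+b_i)\eta_{ir}
\le2\sum_i(a_i+b_i)\|G_i\|^2\le4\bar g^2 .
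\]
H\"older's inequality gives the first bound, because $8\cdot4^{1/3}<13$.

If $\F=\C$, take $Q_i$ as in \eqref{eqalign} and put $S'=\sum_ib_iQ_i$. As in the
proof of Theorem \ref{complex}, the left side is at most
\[
2\tr S(S-S')=2\sum_i(a_i-b_i)\tr SP_i+2\sum_ib_i\tr S(P_i-Q_i)
\le2\sigma+2(\bar g+\eps).\qedhere
\]
\end{proof}

\subsection{Local minimizers are global}

\begin{cor}\label{conj2}
Over $\R$ and over $\C$, every local minimizer of the potential on
$\cB_\Omega(\bd)$ is a global minimizer. The frame operators of all these
minimizers have the same eigenvalues, with the same multiplicities.
\end{cor}

\begin{proof}
At a local minimizer, moving the subspaces gives $\bar g=\eps=0$. For
$b\in\Omega$, the derivative of the potential along $a+t(b-a)$ at $t=0$ is
$2\sum_i(b_i-a_i)\tr SP_i$, and it must be nonnegative. Thus $\sigma=0$, and
Theorem \ref{free} gives $\FP(\cV_v)\ge\FP(\cW_w)+\delta^2$ for every
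$\cV_v\in\cB_\Omega(\bd)$.
\end{proof}

\begin{rem}
Let $\Omega$ be the whole simplex. The set $\mathcal S^1_{m,n}(\bd)$ of
\cite{MRS}, formed by the fusion frames with positive weights and $\tr S=1$, is
open in $\cB_\Omega(\bd)$. In this set, our notion of convergence is convergence
of both weights and subspaces. So a $d_P$-local minimizer on it is a local
minimizer in our sense, whether or not $d_P$ is taken to involve the weights.
Corollaries \ref{conj1} and \ref{conj2} therefore prove both parts of
\cite[Conjecture 4.3.3]{MRS}.
\end{rem}

\section{Optimality of the estimates}

\subsection{A family of nearly tight fusion frames}

Let $(e_j)$ be the canonical basis of $\F^n$. For $s\in[0,1]^{n-1}$ and
$r\in\IN{n-1}$, put
\[
K_r(s)=\gen\{\sqrt{s_r}\,e_r+\sqrt{1-s_r}\,e_{r+1},\ e_{r+2},\dots,e_n\},\qquad
B(s)=\sum_{r=1}^{n-1}P_{K_r(s)} .
\]
The matrix $B(s)\le(n-1)I$ is tridiagonal. With $s_0=s_n=0$, its entries are
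\[
B(s)_{jj}=j-1+s_j-s_{j-1},\qquad B(s)_{j,j+1}=\beta_j:=\sqrt{s_j(1-s_j)} .
\]

\begin{exa}\label{family}
Let $\nu\in\R^n$ have sum zero and satisfy $0\le\nu_r-\nu_{r+1}\le1$. Put
$N_r=\sum_{j\le r}\nu_j\ge0$ and $c=n+2$. Let $\tau>0$ be small, assume that
$s_r\ge2\tau N_r$ for all $r$, and set
\[
S=cI+\tau\diag(\nu).
\]
The matrix $S-B(s)$ is tridiagonal and at least $2I$. So its Cholesky
factorization has the form
\[
S-B(s)=\sum_{j=1}^nx_jx_j^*,\qquad
x_j=\xi_je_j-\frac{\beta_j}{\xi_j}\,e_{j+1},\qquad\xi_j^2\ge2,
\]
where $\beta_n=0$. Let $\cW_w$ consist of the subspaces $K_r(s)$ with weight $1$
and the lines $\F x_j$ with weight $\|x_j\|$. This is a fusion frame with frame
operator $S$.

There is a tight fusion frame with the same dimensions and weights. To see this,
put $\ell_j=\beta_j^2/\xi_j^2\le s_j/2$, $\ell_0=0$, and
$u_r=s_r-\ell_r-\tau N_r\in[0,1]$. Then
\[
\|x_j\|^2=(S-B(s))_{jj}+\ell_j-\ell_{j-1}=(cI-B(u))_{jj}.
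\]
So the columns of $(cI-B(u))^{1/2}$ have norms $\|x_j\|$. The lines that they
span, together with the subspaces $K_r(u)$, give the frame operator $cI$.

Since $S$ is diagonal,
$\|G_i\|^2=\sum_{j<k}(S_{jj}-S_{kk})^2|(P_i)_{jk}|^2$. The subspace $K_r(s)$ and
the line $\F x_r$ thus contribute at most $\tau^2\beta_r^2$ and
$\tau^2\beta_r^2/\|x_r\|^2$ to $g^2$, respectively. We conclude that
\begin{equation}\label{exdata}
\Delta^{1/2}=\tau\|\nu\|,\qquad g^2\le2\tau^2\sum_r\beta_r^2 .
\end{equation}
\end{exa}

\begin{lem}\label{curv}
Fix $n$ and let $\tau\to0$ in Example \ref{family}.
\begin{enumerate}
\item[\rm(a)] If $\nu=\rho$ and $s_r=1$ for all $r$, then $\eps\le(1+o(1))\tau$.
\item[\rm(b)] If $\nu=\rho$ and $s_r=2\tau N_r$ for all $r$, then $\eps=o(\tau)$.
\item[\rm(c)] Let $\F=\R$. If $(\nu_r-\nu_{r+1},s_r)$ equals $(1,1-\tau)$ for odd
$r$ and $(0,1)$ for even $r$, then $\eps=o(\tau)$.
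\end{enumerate}
\end{lem}

\begin{proof}
Consider any sequence $\tau\to0$ along which $\eps>0$. It suffices to prove the
assertions along a subsequence. Take unit tangent vectors $Z^\tau$ with
$H(Z^\tau)=-\eps$. By \eqref{hess},
\begin{equation}\label{scaled}
-\frac\eps\tau=\frac{\|\dot S(Z^\tau)\|^2}{2\tau}+q(Z^\tau),\qquad
q(Z)=\sum_ia_i\tr\big(\diag(\nu)(Z_iZ_i^*-Z_i^*Z_i)\big).
\end{equation}
Since $q(Z^\tau)$ is bounded, $\dot S(Z^\tau)\to0$. The fusion frames converge to
a tight one, which has positive weights and consists of coordinate subspaces.
Passing to a subsequence, $Z^\tau$ converges to a unit tangent vector $Z$ at this
limit, with $\dot S(Z)=0$.

For the limit frame and $j\ne k$, let $J_{jk}$ be the set of indices $i$ such that
$e_j\in W_i$ and $e_k\perp W_i$. Put
$\phi_{jk}=\sum_{i\in J_{jk}}a_i|(Z_i)_{kj}|^2$. Then $\sum_{j\ne k}\phi_{jk}=1$
and
\[
q(Z)=-\sum_{j<k}(\nu_j-\nu_k)(\phi_{jk}-\phi_{kj}).
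\]
Tightness gives $\sum_{i\in J_{jk}}a_i=\sum_{i\in J_{kj}}a_i$. Using
$\dot S(Z)_{kj}=0$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{cs}
\phi_{kj}\ge\Big|\sum_{i\in J_{jk}}a_i(Z_i)_{kj}\Big|^2\Big/\sum_{i\in J_{jk}}a_i .
\end{equation}
In particular, $\phi_{kj}\ge\phi_{jk}$ whenever $J_{jk}$ has a single element.

Let $j<k$. The set $J_{jk}$ consists of the index of the $j$-th line alone,
except that in cases (a) and (c) the set $J_{j,j+1}$ also contains the index of
$K_j$. Hence $q(Z)\ge-\sum_j\phi_{j,j+1}\ge-1$ in case (a), and $q(Z)\ge0$ in case
(b). By \eqref{scaled}, these two cases are proved.

In case (c), let $j<n$ be odd. Denote by $z_j$ and $y_j$ the $(j+1,j)$ entries of
the components of $Z$ for the $j$-th line and for $K_j$. If $p$ is the squared
weight of that line, \eqref{cs} gives
\[
\phi_{j,j+1}-\phi_{j+1,j}\le pz_j^2+y_j^2-\frac{(pz_j+y_j)^2}{p+1}
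=\frac p{p+1}(z_j-y_j)^2 .
\]
Therefore $q(Z)\ge-\sum_{j\ \rm odd}(z_j-y_j)^2$.

The first term of \eqref{scaled} compensates for this loss. For $\tau>0$ and odd
$j<n$, every subspace other than $\R x_j$ and $K_j$ contains $e_j$ or is
orthogonal to it, so that $(Z^\tau_i)_{jj}=0$. For these two subspaces, the
equation $P_iZ_i^\tau=0$ gives
\[
(P_i)_{jj}(Z_i^\tau)_{jj}=-(P_i)_{j,j+1}(Z_i^\tau)_{j+1,j}.
\]
Here $(P_i)_{jj}\to1$, and $a_i(P_i)_{j,j+1}$ equals $-\beta_j$ for the line and
$\beta_j$ for $K_j$. As $\beta_j=\sqrt{\tau(1-\tau)}$ and the entries are real,
\[
\dot S(Z^\tau)_{jj}=2\sqrt\tau\,\big(z_j-y_j+o(1)\big).
\]
So the first term of \eqref{scaled} is at least
$2\sum_{j\ \rm odd}(z_j-y_j)^2+o(1)$, and $\eps/\tau\to0$.
\end{proof}

\subsection{Lower bounds for the constants}

\begin{teo}\label{sharp}
Fix $n\ge2$ and $\F$. Let $C_1,C_2\ge0$ be such that
$\Delta^{1/2}\le C_1\eps+C_2\,g^{2/3}$ for every fusion frame for $\F^n$ with
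$\tr S=1$. Then
\[
C_1\ge\kappa_n\qquad\text{and}\qquad C_2\ge\tfrac13\,n^{1/2}.
\]
If $\F=\R$, then also $C_2\ge\frac18\,n^{7/6}$.
\end{teo}

\begin{proof}
By homogeneity, the inequality holds without the condition on the trace. We apply
it to the three cases of Lemma \ref{curv}, use \eqref{exdata} and \eqref{kappa},
divide by $\tau$, and let $\tau\to0$.

In case (a) we have $g=0$, and we obtain $\kappa_n\le C_1$.

In case (b), $\sum_rN_r=\sum_r\ip{\omega_r}\rho=\kappa_n^2$, so that
$g^2\le4\tau^3\kappa_n^2$. Hence $C_2\ge(\kappa_n/4)^{1/3}\ge\frac13n^{1/2}$.

In case (c), $g^2\le n\tau^3$. Up to a constant vector, $\nu=\frac12(\rho+\chi)$,
where $\chi$ is the indicator of the odd indices. Since $\ip\chi\rho\ge0$, we have
$\ip\nu\rho\ge\frac12\kappa_n^2$. Thus $\|\nu\|\ge\frac12\kappa_n\ge\frac18n^{3/2}$,
and $C_2\ge n^{-1/3}\|\nu\|\ge\frac18n^{7/6}$.
\end{proof}

\begin{rem}
Theorems \ref{main}, \ref{complex} and \ref{sharp} determine the least $C_1$
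exactly, and the least $C_2$ up to an absolute factor over each field. Cases (a)
and (b) also show that neither $\eps$ nor $g^{2/3}$ can be replaced by a higher
power. The difference between the two fields is visible in case (c). Over $\C$,
the diagonal of $\dot S$ detects only the real part of $z_j-y_j$, and the
imaginary part remains available as a direction of negative curvature.

These statements concern estimates which are uniform in $m$, $\bd$ and $w$. We do
not claim that the numerical factors $4$ and $\frac32$, or the bounds of Theorem
\ref{free}, are optimal.
\end{rem}

\end{document}
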